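\documentclass[12pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Prescribing asymptotic shapes on virtually nilpotent groups:\\ a short proof by periodic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Auffinger and Gorski proved that, on any Cayley graph of a finitely generated virtually nilpotent group, every conjugation-invariant Carnot-Carath\'eodory metric is the scaling limit of a stationary first passage percolation. We give a short proof of their theorem. The main step is deterministic: if the limit norm of a periodic weight function is within a factor $\lambda$ of a target norm, it can be brought arbitrarily close to the target by changing each weight by a factor of at most $\lambda$. Iterating this step gives a uniformly convergent sequence of periodic weights, and a random translation makes the limit stationary. The only limit theorem we use is Pansu's theorem for word metrics. The resulting weights are ergodic and bounded away from zero and infinity, and the convergence holds for every realization.
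\end{abstract}

\section{Introduction}

\subsection{Main result}

In first passage percolation (FPP), a model due to Hammersley and Welsh \cite{HW}, the edges of a graph receive random lengths and one studies the resulting metric at large scales. On $\Z^d$ with suitable i.i.d.\ weights, the rescaled metric converges to a deterministic norm \cite{CD,Kesten}. H\"aggstr\"om and Meester \cite{HM} proved that every norm occurs once the weights are allowed to be stationary and ergodic.

On virtually nilpotent groups, Carnot-Carath\'eodory metrics take the place of norms. Pansu \cite{Pansu} identified them as the scaling limits of word metrics. Shape theorems for FPP were then proved by Benjamini and Tessera \cite{BT} for i.i.d.\ weights and by Cantrell and Furman \cite{CF} for ergodic weights. Auffinger and Gorski \cite[Theorem 1]{AG} established the following converse, of which we give a simpler proof. The terminology is recalled in Section \ref{sec:defs}.

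\begin{thm}[Auffinger-Gorski]\label{thm:main}
Let $E$ be the edge set of the Cayley graph of a virtually nilpotent group $\Gamma$ with respect to a finite generating set $S$. Let $\Phi$ be a conjugation-invariant norm on $\g^{ab}$, and let $d_\Phi$ be the Carnot-Carath\'eodory metric it defines on the graded Lie group $G_\infty$. Then there are stationary weights $w:E\to(0,\infty)$ whose passage time metric $T$ satisfies
\[
 \Big(\Gamma,\frac1n T,1\Big)\xrightarrow[n\to\infty]{}(G_\infty,d_\Phi,1)
\]
in the pointed Gromov-Hausdorff sense. The weights can be chosen ergodic, with values in a fixed compact subinterval of $(0,\infty)$.
\end{thm}

The convergence in \cite{AG} is almost sure. For the weights built here it holds for every realization.

For example, let $\Gamma$ be the Heisenberg group of upper unitriangular $3\times3$ integer matrices. Then $G_\infty$ is the real Heisenberg group, $\g^{ab}=\R^2$, and every norm is conjugation-invariant. Word metrics produce only polygonal norms. By Theorem \ref{thm:main}, stationary weights on any one Cayley graph produce all norms, including the Euclidean norm that defines the standard sub-Riemannian metric.

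\subsection{Definitions, notation, and background}\label{sec:defs}

We assume that $\Gamma$ is infinite, since otherwise $G_\infty$ is a point. Write $|x|$ for word length, $d_S(x,y)=|x^{-1}y|$ for the word metric, and $|\gamma|$ for the number of edges of a path $\gamma$. Paths may repeat vertices and edges. For a weight function $w:E\to(0,\infty)$, let $w(\gamma)$ be the total weight of $\gamma$, counted with multiplicity, and set
\[
 T_w(x,y):=\inf\{w(\gamma):\gamma\text{ joins }x\text{ to }y\}.
\]
The group acts on weight functions by $(xw)(f):=w(x^{-1}f)$. Random weights are \emph{stationary} if their law is invariant under this action, and \emph{ergodic} if in addition every invariant event has probability $0$ or $1$.

Fix a torsion-free nilpotent normal subgroup $N$ of finite index in $\Gamma$. Its abelianization modulo torsion is a lattice $\Z^d$ in $\g^{ab}\cong\R^d$. Let $\pi:N\to\Z^d$ be the quotient map. Conjugation by $x\in\Gamma$ induces a linear automorphism $v\mapsto v^x$ of $\R^d$ which preserves $\Z^d$, characterized by $\pi(x^{-1}gx)=\pi(g)^x$. A norm $\Phi$ is \emph{conjugation-invariant} if $\Phi(v^x)=\Phi(v)$ for all $v$ and $x$. Appendix \ref{app:lie} recalls the group $G_\infty$, its dilations $\delta_t$, the metrics $d_\Phi$, and the standard map $\sigma:N\to G_\infty$.

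Choose representatives for the cosets of $N$, including $1$. Extend $\pi$ and $\sigma$ to $\Gamma$ by setting $\pi(gq):=\pi(g)$ and $\sigma(gq):=\sigma(g)$ for $g\in N$ and $q$ a representative. Then
\[
 \pi(gx)=\pi(g)+\pi(x)\qquad(g\in N,\ x\in\Gamma).
\]
The \emph{displacement} of a path $\gamma$ from $x$ to $y$ is $D(\gamma):=\pi(y)-\pi(x)$. It is additive under concatenation and invariant under $N$. Since $N$ has finitely many orbits of edges, there is a constant $C_0$ with
\begin{equation}\label{eq:lip}
 \|D(\gamma)\|_2\le C_0|\gamma|.
\end{equation}

For $m\ge1$, the subgroup $N_m:=\{g\in N:\pi(g)\in m\Z^d\}$ is normal and of finite index in $\Gamma$. We call $w$ \emph{periodic}, with \emph{period} $m$, if it is $N_m$-invariant. Such a $w$ takes finitely many values. The function
\[
 \tau_w(v):=\min\{T_w(1,g):g\in N,\ \pi(g)=v\}
\]
is then symmetric and subadditive on $m\Z^d$, and by \eqref{eq:lip} it is at least a positive multiple of $\|v\|_2$. Hence there is a unique norm $\Phi_w$ on $\R^d$, the \emph{limit norm} of $w$, with
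\begin{equation}\label{eq:norm}
 \Phi_w(v)=\lim_{k\to\infty}\frac{\tau_w(kv)}k=\inf_{k\ge1}\frac{\tau_w(kv)}k\qquad(v\in m\Z^d).
\end{equation}
It does not depend on the choice of period. If both ends of $\gamma$ lie in $N_m$, then $\Phi_w(D(\gamma))\le w(\gamma)$ by \eqref{eq:norm}. Any path can be extended to such a path by adding a bounded number of edges, so there is a constant $C_w$ with
\begin{equation}\label{eq:lower}
 \Phi_w(D(\gamma))\le w(\gamma)+C_w\qquad\text{for every path }\gamma.
\end{equation}

We compare weight functions, norms and metrics multiplicatively. For nonnegative functions $F,F'$ on the same set, put
\[
 \Delta(F,F'):=\inf\{a\ge0:e^{-a}F\le F'\le e^aF\}.
\]
The definitions give $\Delta(T_w,T_{w'})\le\Delta(w,w')$ and $\Delta(d_\Phi,d_\Psi)\le\Delta(\Phi,\Psi)$.

Finally, we say that a metric $\rho$ on a finite index subgroup $\Lambda\le\Gamma$ \emph{has shape} $\Phi$ if
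\[
 \rho(x,y)-d_\Phi(\sigma(x),\sigma(y))=o(|x|+|y|)\qquad\text{as }|x|+|y|\to\infty,\quad x,y\in\Lambda.
\]

\subsection{Proof strategy and organization of the paper}

We take as known Pansu's theorem for word metrics, in the following form.

\begin{thm}[Pansu \cite{Pansu}]\label{thm:pansu}
Let $\Lambda$ be a finite index subgroup of $N$, with finite symmetric generating set $A$ and word metric $d_A$. Let $\Psi_A$ be the norm whose unit ball is the convex hull of $\pi(A)$. Then the maps $\delta_{1/n}\circ\sigma:(\Lambda,\frac1nd_A)\to(G_\infty,d_{\Psi_A})$ are pointed Gromov-Hausdorff approximations. That is:
\begin{enumerate}
\item[(a)] $d_A$ has shape $\Psi_A$;
\item[(b)] for each $\epsilon>0$, any compact subset of $G_\infty$ lies in the $\epsilon$-neighborhood of $\delta_{1/n}(\sigma(\Lambda))$ for all large $n$.
\end{enumerate}
\end{thm}

See also \cite{Breuillard} for a proof, \cite[Section 2]{BLD} for this description of the norm, and \cite[Section 2.1]{CF} for this description of the maps. A routine comparison, carried out in Section \ref{sec:gh}, extends the theorem to uniform limits of periodic weights.

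\begin{prop}\label{prop:limit}
Let $w$ be a weight function and $\Phi$ a norm. Suppose that there are periodic weight functions $w_k$ with $\Delta(w_k,w)\to0$ and $\Delta(\Phi_{w_k},\Phi)\to0$. Then $T_w$ has shape $\Phi$, and $(\Gamma,\frac1nT_w,1)\to(G_\infty,d_\Phi,1)$ in the pointed Gromov-Hausdorff sense.
\end{prop}

The main step is to show that an error in the limit norm can be almost entirely corrected by a change of the weights no larger than that error.

\begin{thm}\label{thm:correct}
Let $w$ be a periodic weight function, $\Phi$ any norm on $\R^d$, and $\epsilon>0$. Then there is a periodic weight function $w'$ such that
\[
 \Delta(w',w)\le\Delta(\Phi_w,\Phi)\qquad\text{and}\qquad\Delta(\Phi_{w'},\Phi)\le\epsilon.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} given Proposition \ref{prop:limit} and Theorem \ref{thm:correct}]
Starting from constant weights and applying Theorem \ref{thm:correct} repeatedly, we obtain periodic weight functions $w_1,w_2,\dots$ with
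\[
 \Delta(\Phi_{w_k},\Phi)\le2^{-k},\qquad\Delta(w_{k+1},w_k)\le2^{-k}.
\]
Choose their periods $m_k$ so that $m_k$ divides $m_{k+1}$.

The first estimate also holds for every translate $xw_k$, $x\in\Gamma$. Indeed, $xw_k$ has period $m_k$ because $N_{m_k}$ is normal. For $g\in N$, the passage time $T_{xw_k}(1,g)=T_{w_k}(x^{-1},x^{-1}g)$ differs from $T_{w_k}(1,x^{-1}gx)$ by at most $2|x|\max w_k$. Thus $\Phi_{xw_k}(v)=\Phi_{w_k}(v^x)$ by \eqref{eq:norm}, and conjugation invariance of $\Phi$ gives
\begin{equation}\label{eq:translate}
 \Delta(\Phi_{xw_k},\Phi)\le2^{-k}\qquad(x\in\Gamma).
\end{equation}

Our probability space is the compact group $\Omega:=\varprojlim\Gamma/N_{m_k}$ with its Haar measure. The group $\Gamma$ acts on it by left translation and preserves the measure. The action is ergodic: $\Gamma$ has dense image in $\Omega$, so a $\Gamma$-invariant element of $L^2(\Omega)$ is $\Omega$-invariant, hence constant.

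Let $\omega=(x_kN_{m_k})_{k\ge1}\in\Omega$. The translate $x_kw_k$ depends only on the coset $x_kN_{m_k}$, so it equals $x_{k+1}w_k$. Therefore $\Delta(x_{k+1}w_{k+1},x_kw_k)\le2^{-k}$, and the limit
\[
 w^\omega:=\lim_{k\to\infty}x_kw_k
\]
exists and satisfies $\Delta(w^\omega,x_kw_k)\le2^{1-k}$. In particular its values lie in $[e^{-1}\min w_1,\,e\max w_1]$. The weight of each edge is a continuous function of $\omega$, and $w^{x\omega}=xw^\omega$. So these random weights are stationary and ergodic. By \eqref{eq:translate}, Proposition \ref{prop:limit} applies to $w^\omega$ for every $\omega$, which proves the theorem.
\end{proof}

\begin{rmk}
Since every realization of $T$ has shape $\Phi$, the limit is identified through the standard scaling maps, and not only up to isometry. By dominated convergence, $\E T$ has shape $\Phi$ as well.
\end{rmk}

The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{AG}. Following \cite{HM}, it scatters fast paths, or ``highways'', of all lengths at random, and surrounds them with slow edges. It constructs simple, coarsely monotone highways, follows their displacements through a group extension, and bounds the expected costs of reaching a highway and of its overwritten edges, the former by means of the growth of the center. It then applies the subadditive ergodic theorem of \cite{CF}, with supplements proved in two appendices.

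We keep the idea of highways from \cite{HM,AG}, and from \cite{AG} the idea of measuring their progress in the abelianization. The difference is that our highways are nearly optimal paths \emph{for the previous weights}, and we only multiply those weights by constants. As a result, highways may backtrack and cross one another, and the later stages change all distances by a factor close to $1$. None of the steps just listed is then needed. The two constructions do give different processes: the weights of \cite{AG} are a factor of an i.i.d.\ process, while ours are almost periodic.

Theorem \ref{thm:correct} has relatives in continuous settings. Metrics made small along closed curves go back to Hedlund \cite{Hedlund}, and were used to realize polyhedral stable norms in \cite{BB,Jotz}. Braides, Buttazzo and Fragal\`a \cite{BBF} approximate Finsler metrics by isotropic Riemannian ones, and Davini and Ponsiglione \cite{DP} approximate them by two-phase metrics obeying the same upper and lower bounds. Deterministic hierarchies of highways on $\Z^2$ appear in \cite{Squishy,PT}. The iteration above is the successive approximation familiar from the open mapping theorem, and randomizing by Haar measure is standard for limit-periodic functions.

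Section \ref{sec:construct} defines the weights $w'$ of Theorem \ref{thm:correct}, and Section \ref{sec:proof} estimates their limit norm. Section \ref{sec:gh} proves Proposition \ref{prop:limit}.

\section{Construction of the corrected edge weights}\label{sec:construct}

Let $w,\Phi,\epsilon$ be as in Theorem \ref{thm:correct}, let $m$ be a period of $w$, and put $a:=\Delta(\Phi_w,\Phi)$. Rational directions are dense, so there are nonzero $v_1,\dots,v_r\in m\Z^d$ with
\begin{equation}\label{eq:hull}
 \{v:\Phi(v)\le e^{-\epsilon/2}\}\subset\operatorname{conv}\Big\{\frac{v_1}{\Phi(v_1)},\dots,\frac{v_r}{\Phi(v_r)}\Big\}.
\end{equation}
By \eqref{eq:norm}, after replacing each $v_i$ by a positive multiple, we can find $g_i\in N_m$ with $\pi(g_i)=v_i$ and a path $\gamma_i$ from $1$ to $g_i$ such that
\begin{equation}\label{eq:good}
 w(\gamma_i)\le e^{\epsilon/2}\Phi_w(v_i).
\end{equation}
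The correction needed in the direction $v_i$ is the factor $\theta_i:=\Phi(v_i)/\Phi_w(v_i)$. Put $\theta_0:=e^a$, and number the directions so that
\[
 e^a=\theta_0\ge\theta_1\ge\dots\ge\theta_r\ge e^{-a}.
\]

Let $P_i$ be the bi-infinite path obtained by concatenating the translates $g_i^j\gamma_i$, $j\in\Z$. Since $\pi(g_i^jx)=jv_i+\pi(x)$, there is a constant $R$ such that, for each $i$, the map $\pi$ sends all vertices of $P_i$ to within Euclidean distance $R$ of the line $\R v_i$.

Let $M$ be a large multiple of $m$, to be chosen in the next section. The \emph{highways} in direction $v_i$ are the paths $hP_i$ with $h\in N_M$. Let $H_i$ be the set of their edges. Define
\[
 u_0:=\theta_0w,\qquad
 u_i:=\begin{cases}\theta_iw&\text{on }H_i,\\ u_{i-1}&\text{on }E\setminus H_i\end{cases}\quad(1\le i\le r),
 \qquad w':=u_r.
\]
All these weight functions have period $M$. Since the $\theta_i$ are nonincreasing, induction gives
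\begin{equation}\label{eq:mono}
 \theta_iw\le u_i\le u_{i-1}\qquad(1\le i\le r).
\end{equation}
In particular $e^{-a}w\le w'\le e^aw$, which is the first assertion of Theorem \ref{thm:correct}.

\section{Proof of Theorem \ref{thm:correct}}\label{sec:proof}

It remains to show that $e^{-\epsilon}\Phi\le\Phi_{w'}\le e^\epsilon\Phi$ when $M$ is large.

For the upper bound we follow the highways. By \eqref{eq:mono} we have $w'\le\theta_iw$ on $H_i$. Since $w$ is $g_i$-invariant, the part of $P_i$ from $1$ to $g_i^M$ has $w'$-weight at most $M\theta_iw(\gamma_i)$. Thus \eqref{eq:norm} and \eqref{eq:good} give
\[
 \Phi_{w'}(v_i)\le\frac{\tau_{w'}(Mv_i)}{M}\le\theta_iw(\gamma_i)\le e^{\epsilon/2}\Phi(v_i).
\]
By convexity and \eqref{eq:hull}, it follows that $\Phi_{w'}\le e^\epsilon\Phi$, whatever the value of $M$.

For the lower bound we choose three constants $C$, $L$, $M$, in that order. We have $\Phi\le\theta_0\Phi_w$ everywhere. For $i\ge1$, the Lipschitz function $\Phi-\theta_i\Phi_w$ vanishes on $\R v_i$, so it is bounded within distance $2R$ of that line. By \eqref{eq:lower}, there is therefore a constant $C>0$, independent of $M$, such that a path $\beta$ satisfies
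\begin{equation}\label{eq:parallel}
 \Phi(D(\beta))\le\theta_iw(\beta)+C
 \qquad\text{if $i=0$, or if $i\ge1$ and }\operatorname{dist}(D(\beta),\R v_i)\le2R.
\end{equation}
Next, choose an integer $L$ with
\begin{equation}\label{eq:L}
 3^rC\le\epsilon Le^{-a}\min w.
\end{equation}
Because $v_i$ is an integer vector, the orthogonal projection of $\Z^d$ onto $v_i^\perp$ is discrete. We may thus choose $M$ so large that, for each $i$,
\begin{equation}\label{eq:M}
 \text{among the lines $\R v_i+Mz$, $z\in\Z^d$, only $\R v_i$ comes within $C_0L+2R$ of $0$.}
\end{equation}

\begin{lemma}\label{lem:short}
For $0\le i\le r$, every path $\gamma$ with $|\gamma|\le L$ satisfies $\Phi(D(\gamma))\le u_i(\gamma)+3^iC$.
\end{lemma}

\begin{proof}
We use induction on $i$. The case $i=0$ is part of \eqref{eq:parallel}. Let $i\ge1$. If $\gamma$ has no edge in $H_i$, then $u_i(\gamma)=u_{i-1}(\gamma)$ and we are done. Otherwise write $\gamma=\alpha\beta\alpha'$, where the first and last edges of $\beta$ belong to $H_i$, and the possibly empty paths $\alpha,\alpha'$ have no edge in $H_i$.

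Both ends of $\beta$ lie on highways in direction $v_i$, so $D(\beta)$ is within $2R$ of a line $\R v_i+Mz$ with $z\in\Z^d$. Since $\|D(\beta)\|_2\le C_0L$, this line is $\R v_i$ by \eqref{eq:M}. Now \eqref{eq:parallel} and \eqref{eq:mono} give
\[
 \Phi(D(\beta))\le\theta_iw(\beta)+C\le u_i(\beta)+C.
\]
On $\alpha$ and $\alpha'$ we have $u_i=u_{i-1}$. Applying the induction hypothesis to these two paths and using the triangle inequality, we get
\[
 \Phi(D(\gamma))\le u_i(\gamma)+(2\cdot3^{i-1}+1)C\le u_i(\gamma)+3^iC.\qedhere
\]
\end{proof}

A path $\beta$ with exactly $L$ edges has $w'(\beta)\ge Le^{-a}\min w$, so Lemma \ref{lem:short} and \eqref{eq:L} give $\Phi(D(\beta))\le(1+\epsilon)w'(\beta)$. Cutting an arbitrary path $\gamma$ into such pieces and one shorter piece, we obtain
\[
 \Phi(D(\gamma))\le(1+\epsilon)w'(\gamma)+3^rC.
\]
Hence $\Phi(kv)\le(1+\epsilon)\tau_{w'}(kv)+3^rC$ for all $v\in M\Z^d$ and $k\ge1$. Dividing by $k$ and letting $k\to\infty$ gives $\Phi\le(1+\epsilon)\Phi_{w'}\le e^\epsilon\Phi_{w'}$. This proves Theorem \ref{thm:correct}. \qed

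\section{Gromov-Hausdorff convergence for limits of periodic weights}\label{sec:gh}

We now deduce Proposition \ref{prop:limit} from Theorem \ref{thm:pansu}. Word metrics on $N$ are bi-Lipschitz to the restriction of $d_S$, and any two of the metrics $d_\Phi$ are bi-Lipschitz to each other. So Theorem \ref{thm:pansu}(a) with $\Lambda=N$ gives, for each norm $\Phi$, a constant $C_\Phi$ such that
\begin{equation}\label{eq:coarse}
 d_\Phi(\sigma(x),\sigma(y))\le C_\Phi\,d_S(x,y)+o(|x|+|y|)\qquad(x,y\in\Gamma).
\end{equation}
We first check that shapes pass to limits.

\begin{lemma}\label{lem:stable}
Let $w$ be a bounded weight function and $\Phi$ a norm. Suppose that for every $\epsilon\in(0,1)$ there are a finite index subgroup $\Lambda\le\Gamma$ and a metric $\rho$ on $\Lambda$, having some shape $\Psi$, such that
\[
 \Delta(\Psi,\Phi)\le\epsilon\qquad\text{and}\qquad|\rho-T_w|\le\epsilon T_w+O(1)\quad\text{on }\Lambda\times\Lambda,
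\]
where the $O(1)$ term may depend on $\epsilon$. Then $T_w$ has shape $\Phi$.
\end{lemma}

\begin{proof}
Put
\[
 \ell:=\limsup_{|x|+|y|\to\infty}\frac{|T_w(x,y)-d_\Phi(\sigma(x),\sigma(y))|}{|x|+|y|}.
\]
By \eqref{eq:coarse}, moving $x$ and $y$ a bounded distance changes the numerator by $o(|x|+|y|)$. So $\ell$ may be computed with $x,y\in\Lambda$. For such points, comparison with $\rho(x,y)$ and $d_\Psi(\sigma(x),\sigma(y))$ bounds the numerator by
\[
 \epsilon T_w(x,y)+(e^\epsilon-1)\,d_\Phi(\sigma(x),\sigma(y))+o(|x|+|y|).
\]
Thus $\ell\le\epsilon\sup w+(e^\epsilon-1)C_\Phi$ for every $\epsilon$, and $\ell=0$.
\end{proof}

\begin{lemma}\label{lem:periodic}
If $w$ is periodic, then $T_w$ has shape $\Phi_w$.
\end{lemma}

\begin{proof}
Let $\Lambda=N_m$, where $m$ is a period of $w$. Choose $K\ge\max w$ such that every vertex is within $T_w$-distance $K$ of $\Lambda$. For $t>0$, consider the finite symmetric set
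\[
 A:=\{g\in\Lambda:T_w(1,g)\le t+3K\}.
\]
Given $x,y\in\Lambda$, follow a $w$-geodesic from $x$ to $y$, and cut it whenever the weight accumulated since the previous cut is at least $t$. This produces at most $T_w(x,y)/t+1$ pieces, each of weight at most $t+K$. Replace each cut point by a nearest point of $\Lambda$. Consecutive points then differ by an element of $A$. Hence $A$ generates $\Lambda$, and
\[
 t\,d_A-t\le T_w\le(t+3K)\,d_A\qquad\text{on }\Lambda\times\Lambda,
\]
the second inequality being the triangle inequality.

The norms compare in the same way. For $g\in\Lambda$ we have $t\Psi_A(\pi(g))\le t\,d_A(1,g)\le T_w(1,g)+t$, so $t\Psi_A\le\Phi_w$ by \eqref{eq:norm}. Also $\Phi_w\le t+3K$ on $\pi(A)$, so $\Phi_w\le(t+3K)\Psi_A$ by convexity. By Theorem \ref{thm:pansu}(a), the metric $\rho:=t\,d_A$ has shape $t\Psi_A$. It therefore satisfies the hypothesis of Lemma \ref{lem:stable} with $\Phi=\Phi_w$ and $\epsilon=3K/t$. As $t$ is arbitrary, that lemma applies.
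\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
The weight function $w$ is bounded away from $0$ and $\infty$, because each $w_k$ is. By Lemma \ref{lem:periodic}, we may apply Lemma \ref{lem:stable} with $\Lambda=\Gamma$ and $\rho=T_{w_k}$ for large $k$. Hence $T_w$ has shape $\Phi$.

We verify the definition of pointed Gromov-Hausdorff convergence \cite[Definition 8.1.1]{BBI} using the maps $F_n:=\delta_{1/n}\circ\sigma$, which send $1$ to $1$. Fix $s>\epsilon>0$ and let $B_n:=\{x\in\Gamma:T_w(1,x)<sn\}$. We have $|x|=O(n)$ on $B_n$, so the definition of shape and the homogeneity of $d_\Phi$ give
\[
 \sup_{x,y\in B_n}\Big|\frac1nT_w(x,y)-d_\Phi(F_n(x),F_n(y))\Big|\longrightarrow0.
\]
By Theorem \ref{thm:pansu}(b), for large $n$ every $p\in G_\infty$ with $d_\Phi(1,p)\le s-\epsilon$ is within $\epsilon/2$ of some $F_n(x)$. Such an $x$ satisfies $d_\Phi(1,\sigma(x))\le(s-\epsilon/2)n$. Since $d_\Phi(1,\sigma(x))/T_w(1,x)\to1$ as $|x|\to\infty$, all such $x$ belong to $B_n$ once $n$ is large. So the $\epsilon$-neighborhood of $F_n(B_n)$ contains the ball of radius $s-\epsilon$ about $1$, as required.
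\end{proof}

\appendix

\section{The graded Lie group and its Carnot-Carath\'eodory metrics}\label{app:lie}

This appendix only recalls standard definitions; see \cite{Pansu,Breuillard,CF}. By Mal'cev's theorem, $N$ is a cocompact lattice in a simply connected nilpotent Lie group $G$. Let $\g=\g^1\supset\g^2\supset\cdots$ be the lower central series of its Lie algebra. The bracket of $\g$ induces one on
\[
 \g_\infty:=\bigoplus_{i\ge1}\g^i/\g^{i+1},
\]
and $G_\infty$ is the simply connected Lie group with this Lie algebra. The first summand is $\g^{ab}$, and $\pi$ is the restriction to $N$ of the projection $G\to G/[G,G]\cong\g^{ab}$. The dilation $\delta_t$ is the automorphism of $G_\infty$ whose differential multiplies the $i$th summand by $t^i$.

A piecewise smooth curve in $G_\infty$ is \emph{horizontal} if its velocity, left-translated to the identity, lies in $\g^{ab}$. Given a norm $\Phi$ on $\g^{ab}$, the length of such a curve is the integral of $\Phi$ of this velocity, and $d_\Phi(p,q)$ is the infimum of the lengths of horizontal curves from $p$ to $q$. The metric $d_\Phi$ induces the usual topology, has compact closed balls, and is homogeneous: $d_\Phi(\delta_tp,\delta_tq)=t\,d_\Phi(p,q)$.

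Choosing a complement to $\g^{i+1}$ in $\g^i$ for each $i$ gives a linear isomorphism $J:\g\to\g_\infty$. We set
\[
 \sigma:=\exp_{G_\infty}\circ J\circ\log_G\quad\text{on }N.
\]
Every finite index subgroup of $N$ is again a cocompact lattice in $G$. This is why the same $G_\infty$, $\pi$ and $\sigma$ serve for all the subgroups $\Lambda$ in Theorem \ref{thm:pansu}.

\end{document}
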